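\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title[Expected signature of stopped Brownian motion]{A short proof of the PDE and the geometric bounds for the expected signature of stopped Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The expected signature of a random path is the noncommutative counterpart of the moment sequence of a random variable. Let $\Phi_\Gamma(z)$ be the expected signature of a Brownian motion run from $z$ until it leaves a bounded domain $\Gamma\subset\mathbb{R}^d$. Lyons and Ni [\emph{Ann. Probab.} \textbf{43} (2015) 2729--2762] proved that $\Phi_\Gamma$ solves an elliptic system with a boundary condition, and that its terms are geometrically bounded when $\partial\Gamma$ is smooth enough. We give a short proof of both theorems by elementary stochastic calculus, with no rough path estimates and no elliptic theory. The proof needs no regularity of $\partial\Gamma$. It shows that the $n$th term of $\Phi_\Gamma$ has Euclidean norm at most $(2R)^n$ whenever $\Gamma$ lies in a ball of radius $R$, in every dimension.
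\end{abstract}

\maketitle

\section{Introduction}

The signature of a path is the series of its iterated integrals. For a Brownian motion $B$ in $E=\mathbb{R}^d$ and a fixed time $T$, Fawcett \cite{Fawcett} found its expectation:
\[
\Ex\bigl[S(B_{[0,T]})\bigr]=\exp\Bigl(\frac T2\,q\Bigr),
\qquad q:=\sum_{i=1}^d e_i\otimes e_i .
\]
Lyons and Ni \cite{LN} replaced $T$ by the exit time $\tau$ from a bounded domain $\Gamma$ and studied $\Phi_\Gamma(z)=\Ex^z[S(B_{[0,\tau]})]$. Their main theorem \cite[Theorem 3.3]{LN} is that
\[
\begin{cases}
\displaystyle \Delta\Phi_\Gamma=-q\otimes\Phi_\Gamma-2\sum_{i=1}^d e_i\otimes\partial_i\Phi_\Gamma &\text{in }\Gamma,\\[2pt]
\displaystyle \lim_{t\uparrow\tau}\Phi_\Gamma(B_t)=\one\quad P^z\text{-a.s.} &\text{for every }z\in\Gamma,\\[2pt]
\rho_0(\Phi_\Gamma)=1,\quad \rho_1(\Phi_\Gamma)=0 &\text{on }\bar\Gamma,
\end{cases}
\]
where $\rho_n$ extracts the term of degree $n$. From this they deduce the bound $|\rho_n(\Phi_\Gamma(z))|\le C^n$ for strongly Lipschitz domains of class $C^{\lfloor d/2\rfloor+1}$ \cite[Theorem 3.6]{LN}. We reprove the two results as Theorems \ref{thm:pde} and \ref{thm:bound}, both for every bounded domain.

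In \cite{LN}, the existence of $\Phi_\Gamma$ comes from the Burkholder--Davis--Gundy inequality for enhanced martingales \cite{FV}. Smoothness and the PDE come from an analysis of the signature of Brownian motion conditioned on its exit point from a ball. The geometric bound comes from elliptic estimates up to the boundary and the Sobolev embedding. Two observations replace all of these tools.

First, multiplication by $e_i$ is an isometry for the Euclidean norm on tensors. One application of It\^o's formula therefore bounds all levels of the signature together, which gives the existence of $\Phi_\Gamma$ and the geometric bound at once.

Second, in the mean value identity for $\Phi_\Gamma$, the term of degree $n$ is an ordinary average of itself plus translates of terms of lower degree. Those are smooth by induction. So only the scalar part of the averaging kernel has to be smooth, and we need to know nothing about the rest except that it is integrable. Once $\Phi_\Gamma$ is smooth, the PDE says that the martingale $S(B_{[0,t]})\otimes\Phi_\Gamma(B_t)$ has no drift.

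Other routes to the PDE are known. Following the martingale approach of \cite{Ni}, Li and Ni \cite{LiNi} solve the system by Schauder theory on $C^{2,\alpha}$ domains and identify the solution with $\Phi_\Gamma$ by It\^o's formula. Friz, Hager and Tapia \cite[Section 6]{FHT} obtain the corresponding system for $\log\Phi_\Gamma$ on regular domains from their recursion for signature cumulants, solving a Poisson problem at each level. Our It\^o computation is the one in \cite{LiNi}, but here no boundary value problem has to be solved. Averaging over the radius, and the argument for the boundary condition, are taken from \cite[Theorem 3.2 and Lemma 3.9]{LN}. What appears to be new is the induction in Theorem \ref{thm:smooth}, which removes both the conditioned signature and the elliptic theory.

For the geometric bound, Chevyrev and Lyons \cite[Example 6.20]{CL} give a probabilistic approach through greedy partitions of rough paths. The closest work is the preprint of Zhao \cite[Section 19]{Zhao}. It covers all bounded open sets, and stopping times with an exponential moment, by combining a fixed-time $L^2$ estimate derived from Fawcett's formula with a stopped It\^o recursion. Liu, Lyu and Ni \cite{LLN} also use exponential moments, to bound derivatives of unitary developments of stopped semimartingales. Thus neither the use of exponential moments nor the removal of boundary regularity originates here. Our simplification is to apply the standard energy estimate for linear SDEs to the whole signature. This estimate holds at stopping times directly and needs no recursion.

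\section{Preliminary}

\subsection{Tensor series}
Let $e_1,\dots,e_d$ be the canonical basis of $E$, and let $T((E))=\prod_{n\ge0}E^{\otimes n}$ be the algebra of tensor series, with unit $\one$. We write $\rho_n$ for the projection onto $E^{\otimes n}$, $\pi_N$ for the truncation to $T^{(N)}(E)=\bigoplus_{n\le N}E^{\otimes n}$, and $\delta_\lambda$ for the dilation which multiplies degree $n$ by $\lambda^n$. Limits, derivatives, expectations and boundedness are understood componentwise. A series with scalar term $1$ is invertible, and each component of its inverse is a polynomial in finitely many of its components.

Let $\|\cdot\|$ be the Euclidean norm for which the words $e_{i_1}\otimes\cdots\otimes e_{i_n}$, $n\ge 0$, are orthonormal. For $\lambda>0$ and $a\in T((E))$ put
\[
\|a\|_\lambda^2=\sum_{n\ge0}\lambda^{2n}\|\rho_n(a)\|^2\in[0,\infty].
\]
The bound in \cite{LN} is stated for \emph{admissible} norms $|\cdot|$, which satisfy in particular $|v\otimes w|\le|v||w|$. Expanding in words and using the Cauchy--Schwarz inequality, we get for any such norm
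\begin{equation}\label{eq:norms}
|a|\le\bigl(\sqrt d\,\max_i|e_i|\bigr)^n\|a\|,\qquad a\in E^{\otimes n},\ n\ge1 .
\end{equation}

\subsection{The signature of Brownian motion}
Under $P^z$, let $B$ be a standard Brownian motion in $E$ started at $z$, with augmented natural filtration $(\F_t)$.

\begin{definition}
The Stratonovich signature $S_t=S(B_{[0,t]})$ is the solution, defined degree by degree, of $S_0=\one$ and
\begin{equation}\label{eq:sig}
dS_t=\sum_i S_t\otimes e_i\circ dB^i_t
=\sum_i S_t\otimes e_i\,dB_t^i+\tfrac12\,S_t\otimes q\,dt .
\end{equation}
\end{definition}

The process $S$ is continuous and depends only on the increments of $B$. For a finite stopping time $T$ we have Chen's identity $S_{T+t}=S_T\otimes S(B_{[T,T+t]})$, because both sides solve the same triangular system.

Besides It\^o's formula and the strong Markov property, we use three textbook facts; see \cite[Chapters IV and V]{RY}.
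\begin{itemize}
\item[(a)] If a nonnegative continuous semimartingale $Y$ has a deterministic initial value and a nonincreasing finite variation part, then $\Ex[Y_T]\le Y_0$ for every finite stopping time $T$. (Localize and apply Fatou's lemma.)
\item[(b)] A continuous local martingale of finite variation is constant.
\item[(c)] Every $(\F_t)$-martingale has a continuous version.
\end{itemize}

\section{Expected signature of Brownian motion stopped on leaving a bounded domain}

From now on, $\Gamma$ is a domain contained in a ball with centre $x_0$ and radius $R$. We set
\[
\tau=\inf\{t\ge0:B_t\notin\Gamma\},\qquad
\Gamma_\varepsilon=\{z:\operatorname{dist}(z,E\setminus\Gamma)>\varepsilon\}.
\]

\subsection{The existence of $\Phi_\Gamma$}

\begin{lemma}\label{lem:energy}
For every $\lambda>0$ and every finite stopping time $T$,
\[
\Ex^z\bigl[\|S_T\|_\lambda\bigr]\le\Ex^z\bigl[e^{2d\lambda^2T}\bigr]^{1/2}.
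\]
\end{lemma}

\begin{proof}
Fix $N$ and put $X_t=\pi_N(\delta_\lambda S_t)$. The operators $A_ix=\pi_N(\lambda x\otimes e_i)$ on $T^{(N)}(E)$ have norm at most $\lambda$. By \eqref{eq:sig}, $dX=\sum_iA_iX\,dB^i+\frac12\sum_iA_i^2X\,dt$. Hence the drift of $\|X\|^2$ is
\[
\sum_i\bigl(\langle X,A_i^2X\rangle+\|A_iX\|^2\bigr)\le c\|X\|^2,\qquad c:=2d\lambda^2 .
\]
By (a), $\Ex^z[e^{-cT}\|X_T\|^2]\le1$. Letting $N\to\infty$ gives $\Ex^z[e^{-cT}\|S_T\|_\lambda^2]\le1$. Now apply the Cauchy--Schwarz inequality to the product of $e^{cT/2}$ and $e^{-cT/2}\|S_T\|_\lambda$.
\end{proof}

\begin{lemma}\label{lem:exit}
For every $z\in\bar\Gamma$ we have $\Ex^z[e^{d\tau/(2R^2)}]\le2$. Consequently, for every stopping time $T\le\tau$,
\begin{equation}\label{eq:key}
\Ex^z\bigl[\|S_T\|_{1/(2R)}\bigr]\le\sqrt2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $c=d/(2R^2)$ and $w(x)=2R^2-|x-x_0|^2$, with the Euclidean distance. On $\bar\Gamma$ we have $R^2\le w\le2R^2$, and so $\frac12\Delta w+cw=-d+cw\le0$. By It\^o's formula and (a),
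\[
R^2\,\Ex^z\bigl[e^{c(t\wedge\tau)}\bigr]\le\Ex^z\bigl[e^{c(t\wedge\tau)}w(B_{t\wedge\tau})\bigr]\le w(z)\le2R^2 .
\]
Let $t\to\infty$. For \eqref{eq:key}, take $\lambda=1/(2R)$ in Lemma \ref{lem:energy}, so that $2d\lambda^2=c$.
\end{proof}

\begin{definition}
For $z\in\bar\Gamma$, set $\Phi_\Gamma(z)=\Ex^z[S_\tau]$. We abbreviate $\Phi=\Phi_\Gamma$ and $\Phi_n=\rho_n(\Phi_\Gamma)$.
\end{definition}

By \eqref{eq:key}, each $\Phi_n$ is well defined and bounded. It is also Borel, by Fubini's theorem: if we write $B=z+W$ with $W$ started at $0$, then $S$ depends only on $W$, and $\tau$ is jointly measurable in $(z,W)$.

\subsection{The componentwise smoothness of $\Phi_\Gamma$}

\begin{lemma}\label{lem:markov}
For every $z\in\Gamma$ and every stopping time $T\le\tau$,
\[
\Ex^z[S_\tau\mid\F_T]=S_T\otimes\Phi(B_T).
\]
\end{lemma}

\begin{proof}
By Chen's identity, $S_\tau=S_T\otimes S(B_{[T,\tau]})$. The first factor is $\F_T$-measurable. By the strong Markov property, the conditional law of the second is the law of $S_\tau$ under $P^{B_T}$. The bound \eqref{eq:key}, which is uniform in the starting point, supplies the integrability.
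\end{proof}

\begin{theorem}\label{thm:smooth}
Every $\Phi_n$ is infinitely differentiable in $\Gamma$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and write $B=z+W$. For $0<r\le\varepsilon$, let $\sigma_r$ be the time at which $W$ reaches the sphere of radius $r$ about $0$. If $z\in\Gamma_\varepsilon$, then $\sigma_r\le\tau$, and taking expectations in Lemma \ref{lem:markov} gives
\[
\Phi(z)=\Ex\bigl[S(W_{[0,\sigma_r]})\otimes\Phi(z+W_{\sigma_r})\bigr].
\]
Now choose $r$ at random, independently of $W$, with a smooth density supported in $[\varepsilon/2,\varepsilon]$. Put $X=S(W_{[0,\sigma_r]})$ and $Y=W_{\sigma_r}$. The law of $(X,Y)$ does not depend on $z$. Each $\rho_k(X)$ is integrable, by \eqref{eq:key} for the ball of radius $\varepsilon$. The vector $Y$ has length $r$ and a rotation invariant law, so it has a smooth, compactly supported density $K$. Since $\rho_0(X)=1$, the degree $n$ part of $\Phi(z)=\Ex[X\otimes\Phi(z+Y)]$ reads
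\begin{equation}\label{eq:mean}
\Phi_n(z)=\int_\Gamma K(y-z)\Phi_n(y)\,dy+\sum_{k=1}^n\Ex\bigl[\rho_k(X)\otimes\Phi_{n-k}(z+Y)\bigr],
\qquad z\in\Gamma_\varepsilon .
\end{equation}

We argue by induction, starting from $\Phi_0=1$. Suppose that $\Phi_0,\dots,\Phi_{n-1}$ are smooth in $\Gamma$. The integral in \eqref{eq:mean} is smooth in $z$, because $K$ is smooth with compact support and $\Phi_n$ is bounded. When $z$ stays in a compact subset of $\Gamma_\varepsilon$, the point $z+Y$ stays in a compact subset of $\Gamma$, on which every derivative of $\Phi_{n-k}$ is bounded. So each term of the sum may be differentiated under the expectation any number of times. Thus $\Phi_n$ is smooth in $\Gamma_\varepsilon$ for every $\varepsilon>0$, and hence in $\Gamma$.
\end{proof}

\subsection{The PDE for $\Phi_\Gamma$}

\begin{theorem}\label{thm:pde}
For every bounded domain $\Gamma$, the function $\Phi_\Gamma$ satisfies the equation
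\begin{equation}\label{eq:pde}
\Delta\Phi_\Gamma=-\Bigl(\sum_{i=1}^de_i\otimes e_i\Bigr)\otimes\Phi_\Gamma-2\sum_{i=1}^de_i\otimes\partial_i\Phi_\Gamma\qquad\text{in }\Gamma,
\end{equation}
the boundary condition
\begin{equation}\label{eq:bc}
\lim_{t\uparrow\tau}\Phi_\Gamma(B_t)=\one\qquad P^z\text{-a.s., for every }z\in\Gamma,
\end{equation}
and the initial conditions $\rho_0(\Phi_\Gamma)=1$ and $\rho_1(\Phi_\Gamma)=0$ on $\bar\Gamma$.
\end{theorem}

\begin{proof}
Fix $z\in\Gamma$. By (c), the martingale $\Ex^z[S_\tau\mid\F_t]$ has a continuous version $M$, and $M_\tau=S_\tau$. Lemma \ref{lem:markov} with $T=t\wedge\tau$ shows that, almost surely,
\begin{equation}\label{eq:M}
M_t=S_t\otimes\Phi(B_t)
\end{equation}
for all rational $t<\tau$. Both sides are continuous on $[0,\tau)$, by Theorem \ref{thm:smooth}, so \eqref{eq:M} holds for all $t<\tau$. Therefore
\[
\Phi(B_t)=S_t^{-1}\otimes M_t\longrightarrow S_\tau^{-1}\otimes S_\tau=\one\qquad\text{as }t\uparrow\tau,
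\]
which is \eqref{eq:bc}.

Next put
\[
L\Phi=\Delta\Phi+2\sum_ie_i\otimes\partial_i\Phi+q\otimes\Phi,
\]
and let $\sigma>0$ be the exit time from a ball about $z$ whose closure lies in $\Gamma$. On $[0,\sigma]$, It\^o's product rule applied to \eqref{eq:M} and \eqref{eq:sig} gives
\[
dM_t=\sum_iS_t\otimes(\partial_i\Phi+e_i\otimes\Phi)(B_t)\,dB_t^i+\tfrac12\,S_t\otimes L\Phi(B_t)\,dt .
\]
Since $M$ is a martingale, (b) implies that $\int_0^tS_s\otimes L\Phi(B_s)\,ds=0$ for all $t\le\sigma$. The integrand is continuous and equals $L\Phi(z)$ at $s=0$. Hence $L\Phi(z)=0$, which is \eqref{eq:pde}.

Finally, $\Phi_0=1$ by definition, and $\Phi_1(z)=\Ex^z[B_\tau-z]=0$ on $\bar\Gamma$ because $B_{t\wedge\tau}$ is a bounded martingale.
\end{proof}

Read degree by degree, the system determines each term from the two before it.

\begin{corollary}
For $n\ge2$, the function $\Phi_n$ is the only bounded $u\in C^2(\Gamma;E^{\otimes n})$ such that
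\[
\Delta u=-2\sum_{i=1}^de_i\otimes\partial_i\Phi_{n-1}-q\otimes\Phi_{n-2}\qquad\text{in }\Gamma
\]
and $\lim_{t\uparrow\tau}u(B_t)=0$, $P^z$-a.s., for every $z\in\Gamma$.
\end{corollary}

\begin{proof}
By \eqref{eq:key} and Theorem \ref{thm:pde}, $\Phi_n$ is such a function. The difference $h$ of two such functions is bounded and harmonic. The exit times $\tau_k$ from $\Gamma_{1/k}$ satisfy $\tau_k<\tau$ and $\tau_k\uparrow\tau$. So $h(z)=\Ex^z[h(B_{\tau_k})]\to0$ by bounded convergence.
\end{proof}

\subsection{The geometric bounds for $\Phi_\Gamma$}

\begin{theorem}\label{thm:bound}
Let $\Gamma$ be any domain contained in a ball of radius $R$. Then, for every $z\in\bar\Gamma$,
\[
\sum_{n\ge1}(2R)^{-2n}\bigl\|\rho_n(\Phi_\Gamma(z))\bigr\|^2\le1 .
\]
In particular, $\|\rho_n(\Phi_\Gamma(z))\|\le(2R)^n$ for all $n\geq 1$. For any admissible norm, $|\rho_n(\Phi_\Gamma(z))|\le C^n$ with $C=2R\sqrt d\,\max_i|e_i|$.
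\end{theorem}

\begin{proof}
Jensen's inequality and \eqref{eq:key} give $\|\Phi(z)\|_{1/(2R)}^2\le2$, and the term of degree zero contributes $1$. The last assertion follows from \eqref{eq:norms}.
\end{proof}

\begin{remark}
The decay cannot in general be faster than geometric: the series $\sum_n\lambda^n\|\Phi_n(z)\|$ has finite radius of convergence at the centre of the planar disc \cite{BDMN}. See \cite{LiNi,Zhao} for other domains, and \cite{Zhao} for the question, raised in \cite{LN}, of whether $\Phi_\Gamma(z)$ determines the law of $S_\tau$. The Sobolev estimates up to the boundary, which are an intermediate step in \cite{LN}, are neither used nor reproved here.
\end{remark}

\end{document}
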